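\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\title{On the multiplier inverse spectral problem for rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Do the multipliers of its periodic points determine a non-Latt\`es rational map, up to conjugacy and exchange of composition factors? We answer this question of Pakovich in the negative. Two explicit hyperbolic maps of degree seven, with rational coefficients, have the same multipliers in every period, although neither is semiconjugate to the other. Counterexamples exist in every prime degree at least seven and in every odd degree not of the form $2^j\pm1$. In degrees $d\equiv\pm3\pmod 8$ with $d\ge11$, they form families of dimension $\lfloor d/8\rfloor-1$. The proof compares periodic points through an algebraic correspondence whose incidence matrix is invertible. We also classify the finite M\"obius groups and subgroups from which such pairs can arise. There are three types, and each gives maps with a common second or third iterate.
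\end{abstract}

\section{Introduction}
Exchanging the factors of a composition $A\circ B$ does not alter the multipliers of its periodic points. Apart from Latt\`es maps, is this the only way for two rational maps to share their multipliers? It is not, even for hyperbolic postcritically finite maps of prime degree.

Let $f$ be a rational map of the Riemann sphere, of degree $d\ge2$. We write $f^n$ for its $n$th iterate and $\deg_zf$ for its local degree at $z$. Let
\[
 \Lambda(f)=\sum_{f(z)=z}[f'(z)]
\]
be the formal sum of the multipliers at its $d+1$ fixed points, repeated according to multiplicity. Two maps are \emph{isospectral} if $\Lambda(f^n)=\Lambda(g^n)$ for every $n\ge1$. They are \emph{equivalent} if they are joined by a chain of \emph{elementary transformations} $A\circ B\mapsto B\circ A$, where $A$ and $B$ are rational. Factors of degree one are allowed, so conjugate maps are equivalent. In prime degree the two notions coincide. Finally, $f$ is \emph{semiconjugate} to $g$ if $X\circ f=g\circ X$ for some nonconstant rational $X$. Equivalent maps are semiconjugate in both directions.

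McMullen \cite{Mc} proved that, outside the flexible Latt\`es families, the multipliers leave only finitely many conjugacy classes. Ji and Xie gave another proof \cite{JX1} and showed that a generic map is determined uniquely \cite{JX2}. Two sources of nonuniqueness are known: Latt\`es maps \cite{Mi,Si} and elementary transformations \cite{P2}. Pakovich \cite{P3} asked whether there are any others:
\begin{quote}
\emph{Are two isospectral rational maps always either Latt\`es maps or equivalent?}
\end{quote}
The question is taken up in \cite{JX2} as a conjectural description of the locus where uniqueness fails. A positive answer would mean that, in prime degree, the multipliers determine every non-Latt\`es map up to conjugacy. For polynomials, see Huguin \cite{Hu} and Zhang \cite{Zh}. The latter studies the maps $z^rR(z^k)$ and $z^rR(z)^k$, whose multipliers can agree along arithmetic progressions of periods; this is the earlier work closest to ours. We know of no earlier counterexample to Pakovich's question.

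Our method comes from the work of Ammari and Colbrook \cite{AC} on the Neumann--Poincar\'e spectrum. There, a factor of $P(x)-Q(y)$ joins the fibres of two polynomials. Its incidence matrix is invertible and intertwines the two operators, and a separate algebraic argument excludes M\"obius equivalence. The underlying principle is that of Sunada \cite{Su}, in the transplantation form of \cite{BCDS}. It is applied to the Steklov problem in \cite{HST}, and periodic orbits in Galois coverings are counted in \cite{PP}.

In dynamics the correspondence must also be invariant under the two maps. This is restrictive. By \cite{P1}, a semiconjugacy that cannot be reduced by elementary transformations has a Galois closure of genus zero or one, so the Fano correspondence of \cite{AC} is not available. We use a single covering $\pi$ and two different lifts of one map on its base. A factor of $\pi(x)-\pi(y)$ intertwines the lifts. In the first example its incidence matrix is the adjacency matrix of the icosahedron.

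The resulting maps share an iterate. Thus they disprove the proposed description, but not the weaker assertion that isospectral non-Latt\`es maps have equivalent iterates.

Section~\ref{sec:seven} gives the pair of degree seven. Section~\ref{sec:families} treats families and prime degrees, and Section~\ref{sec:examples} contains explicit computations. Section~\ref{sec:end} lists the remaining questions. Appendix~\ref{app:class} determines the reach of the construction.

\section{An isospectral pair of degree seven}\label{sec:seven}
The pair comes from a map with icosahedral symmetry. We first express the multipliers of a quotient map through fixed points of permutations. We then exhibit the symmetry, compare the permutations by an incidence matrix, and exclude equivalence.

Let
\begin{equation}\label{eq:fg}
 f(u)=\frac{u^2(u-7)^5}{(7u+1)^5},\qquad g(u)=-\frac1{f(u)}.
\end{equation}

\begin{theorem}[A counterexample of degree seven]\label{thm:seven}
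The maps \eqref{eq:fg} are isospectral. Both are hyperbolic and postcritically finite, and neither is a Latt\`es map. They are neither topologically conjugate nor equivalent.
\end{theorem}

The following setting is used throughout, with juxtaposition denoting composition. Let $G$ be a finite group of M\"obius maps, $\alpha$ an automorphism of $G$, and $h$ a rational map of degree at least two such that
\begin{equation}\label{eq:equiv}
 h\gamma=\alpha(\gamma)h\qquad(\gamma\in G).
\end{equation}
Let $H\subset G$ be a subgroup, and let $\theta$ be a rational map whose fibres are the $H$-orbits. Call $\sigma\in G$ \emph{admissible} if $\sigma\alpha(H)\sigma^{-1}=H$. Then $\sigma h$ descends to a rational map $f_\sigma$ of the same degree, and there is a permutation $a_\sigma$ of the cosets $H\backslash G$:
\[
 \theta\sigma h=f_\sigma\theta,\qquad a_\sigma(Hx)=H\sigma\alpha(x).
\]
For $n\ge0$ and $\gamma\in G$, put
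\[
 c_\sigma(n,\gamma)=\#\{\xi\in H\backslash G:\ a_\sigma^n(\xi)=\xi\gamma\}.
\]

\begin{lemma}[Multipliers of a quotient]\label{lem:count}
Let $n\ge1$. Suppose that every critical value of $\theta$ fixed by $f_\sigma^n$ is a critical point of $f_\sigma^n$. Then
\begin{equation}\label{eq:count}
 |G|\,\Lambda(f_\sigma^n)=\sum_{\gamma\in G}c_\sigma(n,\gamma)\,\Lambda(\gamma h^n).
\end{equation}
\end{lemma}
\begin{proof}
Put $R=(\sigma h)^n$. For each $\eta\in H$ we have $\theta\eta R=f_\sigma^n\theta$, so fixed points of $\eta R$ project to fixed points of $f_\sigma^n$. Conversely, let $u$ be fixed by $f_\sigma^n$, and let $e$ be the order of the stabilisers in $H$ of the points of $\theta^{-1}(u)$. The fibre has $|H|/e$ points $z$. For each of them, exactly $e$ elements $\eta$ satisfy $\eta R(z)=z$. Hence $|H|$ pairs $(z,\eta)$ lie over $u$.

If $e=1$, then $\theta$ conjugates the germ of $\eta R$ at $z$ to the germ of $f_\sigma^n$ at $u$. The multipliers and fixed-point multiplicities therefore agree. If $e>1$, then $\deg_z(\eta R)=\deg_uf_\sigma^n\ge2$ by hypothesis, so both fixed points are simple and have multiplier zero. Thus
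\[
 |H|\,\Lambda(f_\sigma^n)=\sum_{\eta\in H}\Lambda(\eta R).
\]

Write $\sigma_n=\sigma\alpha(\sigma)\cdots\alpha^{n-1}(\sigma)$. Then $R=\sigma_nh^n$ and $a_\sigma^n(Hx)=H\sigma_n\alpha^n(x)$. Conjugation by $x\in G$ preserves $\Lambda$, so
\[
 |G||H|\,\Lambda(f_\sigma^n)
 =\sum_{x\in G}\sum_{\eta\in H}\Lambda\bigl(x^{-1}\eta\sigma_n\alpha^n(x)\,h^n\bigr).
\]
Given $x$ and $\gamma$, the equation $x^{-1}\eta\sigma_n\alpha^n(x)=\gamma$ has one solution $\eta\in H$ if $a_\sigma^n(Hx)=Hx\gamma$, and none otherwise. The term with a given $\gamma$ therefore occurs $|H|c_\sigma(n,\gamma)$ times.
\end{proof}

\begin{lemma}[Transplantation]\label{lem:N}
Let $\sigma,\sigma'$ be admissible. Suppose that an invertible matrix $N$, indexed by $H\backslash G$, satisfies
\begin{equation}\label{eq:N}
 N(\xi\gamma,\xi'\gamma)=N(\xi,\xi')=N\bigl(a_\sigma(\xi),a_{\sigma'}(\xi')\bigr)
\end{equation}
for all $\xi,\xi'$ and $\gamma\in G$. Then $c_\sigma=c_{\sigma'}$.
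\end{lemma}
\begin{proof}
By \eqref{eq:N}, $N$ intertwines the permutation matrices of $\xi\mapsto a_\sigma^n(\xi)\gamma^{-1}$ and $\xi\mapsto a_{\sigma'}^n(\xi)\gamma^{-1}$. They are therefore similar. Their traces are $c_\sigma(n,\gamma)$ and $c_{\sigma'}(n,\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
\emph{1. Icosahedral symmetry.}
Let $\varepsilon=e^{2\pi i/5}$ and $\varphi=(1+\sqrt5)/2$. In Klein's coordinates \cite{Kl}, the icosahedral group $G\cong A_5$ is generated by
\[
 S(z)=\varepsilon z,\qquad T(z)=\frac{1-\varphi z}{z+\varphi},\qquad U(z)=-\frac1z.
\]
The vertices are the antipodal points $0$ and $\infty$, the five neighbours $\varepsilon^j/\varphi$ of $0$, and the five neighbours $-\varphi\varepsilon^j$ of $\infty$. Consider
\begin{equation}\label{eq:h}
 h(z)=\frac{p(z,1)}{q(z,1)},\qquad p=x^7-7x^2y^5,\qquad q=7x^5y^2+y^7.
\end{equation}
These forms belong to the classical invariant theory of the icosahedron. Clearly $hS=S^2h$ and $hU=Uh$. Expanding with $\varphi^2=\varphi+1$ gives
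\[
 p(y-\varphi x,\,x+\varphi y)=\kappa\,(p+\varphi q),\qquad
 q(y-\varphi x,\,x+\varphi y)=\kappa\,(\varphi p-q),
\]
where $\kappa=-20\varphi-15$. Hence $hT=UTh$. Since $h$ is surjective, \eqref{eq:equiv} defines a homomorphism $\alpha:G\to G$. Its image contains $S^2$, $U$ and $UT$, so it is an automorphism.

The map $h$ fixes $0$ and $\infty$. Evaluating $hT=UTh$ at zero gives $h(1/\varphi)=-\varphi$. The other two relations then give
\begin{equation}\label{eq:vertices}
 h(\varepsilon^j/\varphi)=-\varphi\varepsilon^{2j},\qquad
 h(-\varphi\varepsilon^j)=\varepsilon^{2j}/\varphi.
\end{equation}
Take $H=\langle S\rangle$ and $\theta(z)=z^5$. The elements $1$ and $U$ are admissible, with $f_1=f$ and $f_U=g$.

\medskip\noindent\emph{2. Equality of the spectra.}
The subgroup $H$ is the stabiliser of $0$, so $Hx\mapsto x^{-1}(0)$ identifies $H\backslash G$ with the twelve vertices. Right multiplication by $\gamma$ becomes the rotation $\gamma^{-1}$. Write $v^*$ for the antipode of $v$. For $v=x^{-1}(0)$,
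\[
 a_1(v)=\alpha(x)^{-1}(0)=h(v),\qquad
 a_U(v)=\alpha(x)^{-1}(\infty)=h(v)^*.
\]

Let $N$ be the adjacency matrix of the icosahedron. It is invariant under rotations. By \eqref{eq:vertices}, a vertex $w$ is adjacent to $0$ exactly when $h(w)^*$ is adjacent to $0=h(0)$. Since $G$ is transitive on the vertices, \eqref{eq:equiv} extends this to
\[
 N(v,w)=N\bigl(h(v),h(w)^*\bigr)\qquad\text{for all }v,w.
\]
Thus \eqref{eq:N} holds. Each vertex has five neighbours. Antipodal vertices have no common neighbour, and any other two distinct vertices have two. Hence
\[
 N^2=3I-2E+2J,
\]
where $E$ is the permutation matrix of the antipodal map and all entries of $J$ are one. The right side is positive definite, so $N$ is invertible.

Lemma~\ref{lem:N} gives $c_1=c_U$. The critical values $0,\infty$ of $\theta$ are critical points of $f$ and $g$, hence of all their iterates. Lemma~\ref{lem:count} now gives $\Lambda(f^n)=\Lambda(g^n)$ for every $n$.

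\medskip\noindent\emph{3. Non-equivalence.}
We have
\begin{equation}\label{eq:logder}
 \frac{uf'(u)}{f(u)}=\frac{14(u^2+11u-1)}{(u-7)(7u+1)}.
\end{equation}
The two maps have the same critical points. The local degree is five at $7$ and $-1/7$, and two at $0$, $\infty$, $\varphi^{-5}$ and $-\varphi^5$. By \eqref{eq:vertices}, the critical orbits are
\begin{align*}
 f:&\quad 7\mapsto0\mapsto0,\quad -\tfrac17\mapsto\infty\mapsto\infty,\quad
 \varphi^{-5}\leftrightarrow-\varphi^5,\\
 g:&\quad 7\mapsto\infty\leftrightarrow0,\quad -\tfrac17\mapsto0,\quad
 \varphi^{-5}\text{ and }-\varphi^5\text{ fixed}.
\end{align*}
Every critical point lands on a superattracting cycle, so both maps are hyperbolic and postcritically finite. All cycles of a Latt\`es map are repelling, so neither is Latt\`es.

The points of local degree five are sent to fixed points by $f$, but not by $g$. The maps are therefore not topologically conjugate. Their degree is prime, so they are not equivalent.
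\end{proof}

\begin{remark}[The correspondence]
Let $\pi$ be the map of degree twelve from the quotient by $H$ to the quotient by $G$. The curve parametrised by $z\mapsto(z^5,T(z)^5)$ is a component of $\pi(x)=\pi(y)$. Over a regular value of $\pi$, its incidence matrix is $N$. The identity $UhT=Th$ shows that $(f,g)$ maps this curve to itself.
\end{remark}

\section{Families and prime degrees}\label{sec:families}
\subsection{The family and the two theorems}
Let $d\ge3$ be odd and not of the form $2^j\pm1$. One of $d-1$ and $d+1$ is divisible by four. Let $m/2$ be the largest power of two dividing it. Then $m\ge8$ and
\[
 d=k+ms,\qquad k=m/2\pm1,\qquad s=\lfloor d/m\rfloor\ge1.
\]
In particular, $m=8$ when $d\equiv\pm3\pmod8$.

For a monic polynomial $P$ of degree $s$, write $P^*(t)=t^sP(1/t)$. Let $\mathcal P_d$ consist of those $P$ which are coprime to $P^*$ and satisfy
\begin{equation}\label{eq:crit}
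 2mP'(1)=(ms-k)P(1).
\end{equation}
For $P\in\mathcal P_d$, define $h_P$ and $f_P$ by
\begin{equation}\label{eq:family}
 h_P(z)=z^k\frac{P(z^m)}{P^*(z^m)},\qquad
 f_P\Bigl(z+\frac1z\Bigr)=h_P(z)+\frac1{h_P(z)}.
\end{equation}
The second definition is possible because $h_P(1/z)=1/h_P(z)$. Both maps are odd and have degree $d$.

\begin{theorem}[Families of isospectral pairs]\label{thm:family}
The set $\mathcal P_d$ is a nonempty Zariski open subset of an affine space of dimension $s-1$. For every $P\in\mathcal P_d$:
\begin{enumerate}
\item[(i)] the maps $f_P$ and $-f_P$ are isospectral, and neither is Latt\`es;
\item[(ii)] neither map is semiconjugate to the other, so they are not equivalent;
\item[(iii)] only finitely many members of the family are conjugate to $f_P$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Prime degrees]\label{thm:prime}
In every prime degree $d\ge7$ there are two isospectral rational maps which are neither Latt\`es nor equivalent.
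\end{theorem}

In composite degree, non-conjugacy does not exclude equivalence, so we first need an invariant. The dihedral group then gives Theorem~\ref{thm:family}. The Fermat and Mersenne primes require further icosahedral maps.

\subsection{Folded values}
\begin{definition}
Let $\ell$ be a prime not dividing $d=\deg f$. A value $w$ is \emph{$\ell$-folded} if exactly one point of $f^{-1}(w)$ has local degree prime to $\ell$. If that point is $w$ itself, then $w$ is an \emph{$\ell$-folded fixed point}.
\end{definition}

The fibre of an $\ell$-folded value has at most $1+(d-1)/\ell$ points. It contributes at least $(1-1/\ell)(d-1)$ to the total ramification $2d-2$. Hence:
\begin{enumerate}
\item[(F1)] there are at most two $5$-folded values;
\item[(F2)] a map with four $2$-folded values has no other critical value.
\end{enumerate}
Local degrees multiply along orbits, so an $\ell$-folded fixed point of $f$ is also one for every iterate.

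\begin{lemma}[Transport of folded points]\label{lem:fold}
Let $X,Y$ be nonconstant rational maps with $Xf=gX$ and $YX=f^r$ for some $r\ge0$. Then $X$ maps the $\ell$-folded fixed points of $f$ injectively to $\ell$-folded fixed points of $g$.
\end{lemma}
\begin{proof}
Let $w$ be an $\ell$-folded fixed point of $f$, and put $w'=X(w)$. Then $g(w')=w'$ and $Y(w')=w$, which proves injectivity. The integers $\deg X$ and $\deg_{w'}Y$ divide $d^r$ and $(\deg_wf)^r$ respectively, so both are prime to $\ell$.

Since $\deg g=d$, some $y\in g^{-1}(w')$ has $\deg_yg$ prime to $\ell$. For any such $y$, choose $x\in X^{-1}(y)$ with $\deg_xX$ prime to $\ell$. The map $f^{r+1}=YgX$ sends $x$ to $w$ with local degree prime to $\ell$. Thus $x=w$, and so $y=w'$.
\end{proof}

We use Ritt's theorem \cite{Ri,Er}: if two commuting rational maps of degree at least two have no common iterate, then each is a Latt\`es map, or is conjugate to $z^{\pm e}$ or to a Chebyshev polynomial up to sign. Each of these exceptional maps has at most two superattracting fixed points.

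\begin{lemma}[Excluding semiconjugacies]\label{lem:semi}
Suppose that $f^2=g^2$ has at least three superattracting fixed points, and that $f$ has more $\ell$-folded fixed points than $g$. Then neither map is semiconjugate to the other.
\end{lemma}
\begin{proof}
A semiconjugacy $X$ in either direction commutes with $f^2$. There are then a rational map $Y$ and an integer $j\ge0$ with $YX=f^{2j}$. Indeed, take $Y=X^{-1}$ if $\deg X=1$. Otherwise Ritt's theorem gives $X^i=f^{2j}$, and we take $Y=X^{i-1}$.

If $Xf=gX$, Lemma~\ref{lem:fold} gives a contradiction. If $Xg=fX$, then
\[
 YfX=YXg=g^{2j+1}=gYX.
\]
Hence $Yf=gY$, and we are back in the first case.
\end{proof}

The lemma applies to \eqref{eq:fg} with $\ell=5$. There $f$ commutes with $-1/u$, so $f^2=g^2$, and this map has four superattracting fixed points. The $5$-folded values of both maps are $0$ and $\infty$; they are folded fixed points for $f$, while $g$ exchanges them. Thus neither map in Theorem~\ref{thm:seven} is semiconjugate to the other.

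\subsection{The dihedral construction}
\begin{proof}[Proof of Theorem~\ref{thm:family}]
Since $ms-k$ is odd, \eqref{eq:crit} determines the constant coefficient of $P$ as an affine function of the others. Coprimality is an open condition. The polynomial
\begin{equation}\label{eq:explicit}
 P(t)=t^{s-1}(t-c),\qquad c=\frac d{d-2m},
\end{equation}
satisfies \eqref{eq:crit}. It is coprime to $P^*=1-ct$ because $c^2\ne1$. This proves the first assertion.

Fix $P$, and write $h=h_P$, $f=f_P$ and $g=-f$. Coprimality gives $P(1)=P^*(1)\ne0$. Therefore
\[
 h(1)=1,\qquad h'(1)=k+m\Bigl(\frac{2P'(1)}{P(1)}-s\Bigr)=0.
\]
Also $h$ is odd and vanishes to order at least $k\ge3$ at zero. Hence $2$, $-2$ and $\infty$ are superattracting fixed points of $f$. They are also superattracting fixed points of $f^2=g^2$, so neither map is Latt\`es.

(i) Let $\omega=e^{2\pi i/m}$. Let $G$ be the dihedral group generated by $\rho_j(z)=\omega^jz$ and $\iota(z)=1/z$. Equation \eqref{eq:equiv} holds with $\alpha(\rho_j)=\rho_{kj}$ and $\alpha(\iota)=\iota$. Take $H=\{1,\iota\}$ and $\theta(z)=z+1/z$. The elements $1$ and $\sigma=\rho_{m/2}$ are admissible, with $f_1=f$ and $f_\sigma=g$.

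Identify the coset $H\rho_j$ with $j\in\Z/m$. Right multiplication acts by $j\mapsto\pm j+b$, and
\[
 a_1(j)=kj,\qquad a_\sigma(j)=kj+m/2.
\]
Define the weighted incidence matrix
\[
 N(j,j')=\begin{cases}1,&j'-j=\pm1,\\2,&j'-j\in\{0,m/2\},\\0,&\text{otherwise}.\end{cases}
\]
The bijection $t\mapsto kt+m/2$ of $\Z/m$ preserves $\{\pm1\}$ and exchanges $0$ with $m/2$. Thus \eqref{eq:N} holds. The matrix is circulant, with eigenvalues
\[
 2\cos(2\pi t/m)+2+2(-1)^t,\qquad t\in\Z/m.
\]
These are positive for even $t$. For odd $t$ they are nonzero, since $m/4$ is even. The critical values $\pm2$ of $\theta$ are critical points of $f$ and $g$. Lemmas~\ref{lem:count} and~\ref{lem:N} prove isospectrality.

(ii) If $u=\theta(z)\ne\pm2$ and $f(u)=\pm2$, then $\deg_uf=2\deg_zh$ is even. Since $d$ is odd, $2$ and $-2$ are $2$-folded fixed points of $f$. They are $2$-folded values of $g$, but $g$ exchanges them.

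Suppose that $w\notin\{0,\infty\}$ is a $2$-folded fixed point of $g$. Then so is $-w$, and $\pm2,\pm w$ are four distinct $2$-folded values. This contradicts (F2), because $\infty$ is another critical value. Over each of $0$ and $\infty$, the maps $f$ and $g$ have the same fibre and the same local degrees. Hence $f$ has at least two more $2$-folded fixed points than $g$, and Lemma~\ref{lem:semi} applies.

(iii) A conjugacy from $f_Q$ to $f_P$ is determined by the images of $2,-2,\infty$. These are fixed points of $f_P$, so there are finitely many possibilities for $f_Q$. The map $f_Q$ determines $h_Q$ up to reciprocation, and $h_Q(0)=0$ removes this ambiguity. Finally, $h_Q$ determines the monic polynomial $Q$, since $Q$ and $Q^*$ are coprime.
\end{proof}

The group generated by $j\mapsto\pm j+b$ and $j\mapsto3j$ modulo eight is a familiar source of almost conjugate subgroups; compare \cite{Bu,Mu}. The additional ingredient here is condition \eqref{eq:crit}, which controls the ramified fibres.

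\subsection{Icosahedral maps of higher degree}
Let $G$ again be the icosahedral group. Its binary cover in $\mathrm{SL}_2(\C)$ has invariant forms $I_{12}$, $I_{20}$ and $I_{30}$, with simple zeros at the vertices, face centres and edge midpoints respectively \cite{Kl}. Here
\[
 I_{12}=xy(x^{10}+11x^5y^5-y^{10}).
\]
There is also an invariant form $L$ of degree sixty which vanishes exactly on a chosen free orbit. We build equivariant maps from these forms, as in \cite{DM}.

\begin{lemma}[Equivariant maps]\label{lem:ico}
Let $d\ge7$.
\begin{enumerate}
\item[(i)] If $d\equiv1\pmod{30}$, there is a map of degree $d$ commuting with $G$.
\item[(ii)] If $d\equiv7$ or $17\pmod{30}$, there is a map of degree $d$ which fixes $0$ and $\infty$ and satisfies \eqref{eq:equiv} with the automorphism $\alpha$ of Section~\ref{sec:seven}.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi=(x,y)$ in case (i) and $\Phi=(p,q)$ in case (ii), and let $d_0\in\{1,7\}$ be its degree. The vector field $V=(\partial_yI_{12},-\partial_xI_{12})$ is invariant under the binary group. Hence $\Psi=D\Phi\cdot V$, of degree $d_0+10$, obeys the same linear transformation law as $\Phi$. Euler's identity gives
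\[
 \det(\Phi,\Psi)=-\frac{12}{d_0}\,I_{12}\det D\Phi,
\]
and $\det D\Phi$ equals $1$ or $98I_{12}$. Thus $\Phi$ and $\Psi$ are linearly independent away from the vertices. At a vertex, $V$ is a nonzero multiple of $(x,y)$, so $\Psi$ is a nonzero multiple of $\Phi$. The pairs $\Phi$ and $\Psi$ themselves settle degrees seven and seventeen.

For $r\ge1$, define invariant forms of degrees $30r$ and $30r\pm10$ by
\[
 (K,M_\pm)=\begin{cases}
 \bigl(I_{30}L^{(r-1)/2},\ I_{20}^{(3r\pm1)/2}\bigr),&r\text{ odd},\\[2pt]
 \bigl(L^{r/2},\ I_{30}I_{20}^{(3r-3\pm1)/2}\bigr),&r\text{ even},
 \end{cases}
\]
where the exponents denote ordinary powers. The forms $K$ and $M_\pm$ have no common zero, and none vanishes at a vertex. For all but finitely many $t\in\C$, the pairs
\[
 K\Phi+tM_-\Psi,\qquad tM_+\Phi+K\Psi
\]
therefore vanish only at the origin. They define equivariant maps of degrees $d_0+30r$ and $d_0+10+30r$. On the vertices these maps agree with the map defined by $\Phi$.
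\end{proof}

A map commuting with $G$ yields a third kind of pair. Let $H\subset G$ be a Klein four-group. Its normaliser in $G$ is a tetrahedral group $\langle H,\rho\rangle$, where $\rho$ has order three.

\begin{proposition}[Twists of order three]\label{prop:three}
Let $h$ commute with $G$ and have odd degree at least three. Then $f=f_\rho$ and $g=f_{\rho^{-1}}$ are isospectral. They are not conjugate, and neither is Latt\`es.
\end{proposition}
\begin{proof}
The set $B$ of critical values of $\theta$ has three points, one for each involution in $H$. The map $h$ preserves the fixed-point pair of each involution, while $\rho$ permutes the involutions cyclically. Thus $f$ and $g$ permute $B$ cyclically, in opposite directions.

If $3\mid n$, then $f^n=g^n$. Otherwise neither iterate fixes a point of $B$, so Lemma~\ref{lem:count} applies. Since $\alpha$ is the identity,
\[
 c_{\rho^{\pm1}}(n,\gamma)=\tfrac14\,\#\{x\in G:\ x\gamma x^{-1}\in H\rho^{\pm n}\}.
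\]
Each of the cosets $H\rho^{\pm n}$ consists of four elements of order three. All such elements are conjugate in $A_5$, so the two counts agree. This proves isospectrality.

A preimage of $B$ which lies outside $B$ has even local degree. Hence the points of $B$ are $2$-folded critical values of both maps. The critical values of $h$ form a nonempty $G$-invariant set. Such a set contains at least twelve points with trivial stabiliser in $H$: the six points with nontrivial stabiliser all lie in the orbit of size thirty. Their images under $\theta$ are critical values of $f$ and $g$ outside $B$. Each map therefore has at least six critical values, whereas a Latt\`es map has at most four \cite{Mi}. Moreover, (F2) shows that $B$ is the whole set of $2$-folded values.

Suppose that $Mf=gM$ for a M\"obius map $M$. Then $M$ preserves $B$ and reverses its cyclic order. The normaliser of $H$ in the full M\"obius group is an octahedral group $O$, and $O/H$ induces all six M\"obius maps preserving $B$. Hence $M\theta=\theta\mu$ for some $\mu\in O\setminus\langle H,\rho\rangle$. It follows that $\theta\rho^{-1}h\mu=\theta\mu\rho h$. Consequently $h\mu=\mu'h$ for some M\"obius map $\mu'$, and $\mu$ preserves the critical set of $h$.

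This finite set is also $G$-invariant, so it has at least twelve points. Its stabiliser is therefore a finite M\"obius group containing both $G$ and $O$. This is impossible, since $G$ is a maximal finite M\"obius group and has no element of order four.
\end{proof}

\subsection{Proof of the theorem on prime degrees}
\begin{proof}[Proof of Theorem~\ref{thm:prime}]
By Theorem~\ref{thm:family}, we may assume that $d=2^j\pm1$. Modulo thirty, $2^j$ is $2$, $4$, $8$ or $16$. Since $d$ is prime to fifteen, $d\equiv1$, $7$ or $17$. It suffices to find isospectral non-Latt\`es maps which are not conjugate.

If $d\equiv1$, use Lemma~\ref{lem:ico}(i) and Proposition~\ref{prop:three}. Otherwise take $h$ from Lemma~\ref{lem:ico}(ii), with $H=\langle S\rangle$, $f=f_1$ and $g=f_U=-1/f$. The relations $hS=S^2h$ and $hU=Uh$ show that the local degrees of $h$ at $0$ and $\infty$ are congruent to two modulo five. Thus $0$ and $\infty$ are critical points, fixed by $f$ and exchanged by $g$. Neither map is Latt\`es. The functions $c_1$ and $c_U$ depend only on $G$, $H$ and $\alpha$, and they are equal by Section~\ref{sec:seven}. Lemma~\ref{lem:count} gives isospectrality.

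Finally, $f(z^5)=h(z)^5$ shows that $0$ and $\infty$ are $5$-folded fixed points of $f$. They are also $5$-folded values of $g$, which by (F1) has no others. Hence $g$ has no $5$-folded fixed point and is not conjugate to $f$.
\end{proof}

\section{Explicit computations}\label{sec:examples}
\subsection{Fixed points in degree seven}
The first period of Theorem~\ref{thm:seven} can be checked directly. Each map in \eqref{eq:fg} has two superattracting fixed points. With $v=u-1/u$, the other six satisfy
\[
 v^3-16842v^2-11512v-40544=0\quad\text{for }f,\qquad
 v^3-46v^2+1000v+2272=0\quad\text{for }g.
\]
By \eqref{eq:logder}, the multiplier is $14(v+11)/(7v-48)$ for $f$, and the negative of this expression for $g$. Eliminating $v$ gives the same multiplier polynomial in both cases:
\[
 \lambda^2\,(20\lambda^3+70\lambda^2-49\lambda-343)^2.
\]

\subsection{Degrees eleven and nineteen}
Define the polynomials $C_j$ by $C_j(z+1/z)=z^j+z^{-j}$. For $d=11$, formula \eqref{eq:explicit} gives
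\[
 h_P(z)=z^3\,\frac{5z^8+11}{11z^8+5},\qquad
 f_P=\frac{25C_{11}+121C_5+110C_3}{55C_8+146}.
\]
The pair $(f_P,-f_P)$ preserves the conic $x^2-\sqrt2\,xy+y^2=2$, which is a component of $C_8(x)=C_8(y)$. For $d=19$, condition \eqref{eq:crit} on $P=t^2+bt+c$ reads $3b=13c-19$. This gives a curve of counterexamples in prime degree.

The condition at the ramified fibres cannot be dropped. The map $h=z^3$ has the same dihedral symmetry, but it is not critical at $\pm1$. Its quotients $C_3$ and $-C_3$ have finite fixed points with multipliers $9,9,-3$ and $3,-3,-3$ respectively.

\section{Concluding remarks}\label{sec:end}
Latt\`es maps and elementary transformations do not account for all coincidences of multiplier spectra. Further coincidences occur in every prime degree from seven onwards, and in families whose dimension grows linearly with the degree.

Our examples suggest a revised question: must two isospectral non-Latt\`es maps have equivalent sixth iterates? Appendix~\ref{app:class} shows that our construction cannot give a counterexample to this statement, and that it produces nothing in even degree. We also leave the original question open in degrees three and five, in composite degrees $2^j\pm1$, and for polynomials.

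\appendix
\section{Classification of transplantable pairs}\label{app:class}
Fix $G$, $\alpha$ and $h$ as in \eqref{eq:equiv}. We now allow two different subgroups $H,H'$, with admissible elements $\sigma,\sigma'$. Call the two pairs \emph{transplantable} if their functions $c(n,\gamma)$ agree for all $n\ge0$ and $\gamma\in G$. The proof of Lemma~\ref{lem:N} shows that this holds whenever an invertible matrix, indexed by the two coset spaces, satisfies \eqref{eq:N}. Conjugating $H'$ and $\sigma'h$ by an element of $G$ changes neither transplantability nor the conjugacy class of the quotient map.

\begin{proposition}[The three types]
Suppose that two transplantable pairs give non-conjugate maps $f,g$. After a conjugation we have $H=H'$, and one of the following holds:
\begin{enumerate}
\item[(i)] $G$ is dihedral, $H$ is a non-normal subgroup of even index, and $f^2=g^2$;
\item[(ii)] $G\cong A_5$, $\alpha$ is outer, $|H|=5$, and $f^2=g^2$;
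\item[(iii)] $G\cong A_5$, $\alpha$ is inner, $H$ is a Klein four-group, and $f^3=g^3$.
\end{enumerate}
In every case the degree is odd.
\end{proposition}
\begin{proof}
Taking $n=0$ shows that $H$ and $H'$ contain the same number of elements of each conjugacy class of $G$. If one is cyclic, they are therefore conjugate. In a dihedral group, a noncyclic subgroup is determined up to conjugacy by its order and the classes of its reflections. In $A_4$, $S_4$ and $A_5$, noncyclic subgroups of equal order are conjugate, except for the two kinds of four-group in $S_4$; these meet different classes. We may thus assume $H=H'$. Replacing $h$ by $\sigma h$, we may also assume that $\sigma=1$, $\alpha(H)=H$ and $\sigma'\in N_G(H)$.

Since $f\ne g$, we have $N_G(H)\ne H$. The permutation $a_1$ has a fixed point, so $a_{\sigma'}$ has one too. Hence $\sigma'\in Hx\alpha(x)^{-1}$ for some $x\in G$. If $H$ were normal, $x$ would induce a conjugacy from $f$ to $g$. Thus $H$ is not normal, and $G$ is not cyclic. If $G$ is dihedral, these two conditions force $H$ to have even index, with $|N_G(H)/H|=2$. This is case (i).

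Otherwise $\operatorname{Aut}G$ is $S_4$ or $S_5$, and $\alpha$ is conjugation by a permutation $\tau$. The equality for $n=1$ says that the distinct cosets $H\tau$ and $H\sigma'\tau$ contain the same number of elements of each $G$-conjugacy class.

Suppose that $\tau\in G$. Neither coset can contain the identity, so $|N_G(H)/H|\ge3$. Among non-normal subgroups, this leaves $\langle(12)(34)\rangle\subset S_4$ and the four-group in $A_5$. In the first case, the three nontrivial cosets consist of double transpositions, transpositions and four-cycles respectively, which is impossible. The second is case (iii).

Suppose that $\tau\notin G$. Then $G$ is $A_4$ or $A_5$, the permutation $\tau$ is odd, and $|H|\in\{2,3,4,5\}$. For $|H|=2$, one odd coset in the normaliser consists of transpositions and the other of four-cycles. For $|H|=3$, exactly one of the two odd cosets contains elements of order six. For $|H|=4$, the three odd cosets are conjugate under $N_G(H)$, which would make $f$ and $g$ conjugate. Only case (ii) remains.

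In the three cases, $N_G(H)/H$ has order $2$, $2$ and $3$ respectively, and $\alpha$ acts trivially on it. This gives the common iterates.

Finally, each of these groups $G$ contains two distinct commuting involutions, and any lifts of two such involutions to $\mathrm{GL}_2(\C)$ have commutator $-I$. Let $\Phi$ be a homogeneous lift of $h$, of degree $d$. The relation $\Phi\tilde\gamma=\gamma'\Phi$ defines a homomorphism $\tilde\gamma\mapsto\gamma'$ from the preimage of $G$ in $\mathrm{SL}_2(\C)$ to $\mathrm{GL}_2(\C)$. It lifts $\alpha$ and sends $-I$ to $(-1)^dI$. Comparing commutators gives $(-1)^d=-1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} H. Ammari and M. J. Colbrook, On the planar Neumann--Poincar\'e inverse spectral problem, arXiv:2610.29661.
\bibitem{Bu} P. Buser, Isospectral Riemann surfaces, \emph{Ann. Inst. Fourier} 36 (1986), 167--192.
\bibitem{BCDS} P. Buser, J. Conway, P. Doyle and K.-D. Semmler, Some planar isospectral domains, \emph{Int. Math. Res. Not.} (1994), 391--400.
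\bibitem{DM} P. Doyle and C. McMullen, Solving the quintic by iteration, \emph{Acta Math.} 163 (1989), 151--180.
\bibitem{Er} A. Eremenko, Some functional equations connected with the iteration of rational functions, \emph{Leningrad Math. J.} 1 (1990), 905--919.
\bibitem{HST} T. Hu, J. Shi and Q. Tang, Strictly convex Steklov-isospectral plane domains, arXiv:2608.10557.
\bibitem{Hu} V. Huguin, Moduli spaces of polynomial maps and multipliers at small cycles, preprint, 2024.
\bibitem{JX1} Z. Ji and J. Xie, Homoclinic orbits, multiplier spectrum and rigidity theorems in complex dynamics, \emph{Forum Math. Pi} 11 (2023), e11.
\bibitem{JX2} Z. Ji and J. Xie, The multiplier spectrum morphism is generically injective, arXiv:2309.15382.
\bibitem{Kl} F. Klein, \emph{Vorlesungen \"uber das Ikosaeder und die Aufl\"osung der Gleichungen vom f\"unften Grade}, Teubner, 1884.
\bibitem{Mc} C. McMullen, Families of rational maps and iterative root-finding algorithms, \emph{Ann. of Math.} 125 (1987), 467--493.
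\bibitem{Mi} J. Milnor, On Latt\`es maps, in \emph{Dynamics on the Riemann Sphere}, Eur. Math. Soc., 2006, 9--43.
\bibitem{Mu} P. M\"uller, Kronecker conjugacy of polynomials, \emph{Trans. Amer. Math. Soc.} 350 (1998), 1823--1850.
\bibitem{P1} F. Pakovich, On semiconjugate rational functions, \emph{Geom. Funct. Anal.} 26 (2016), 1217--1243.
\bibitem{P2} F. Pakovich, Recomposing rational functions, \emph{Int. Math. Res. Not.} (2019), 1921--1935.
\bibitem{P3} F. Pakovich, On mutually semiconjugate rational functions, \emph{Arnold Math. J.} 5 (2019), 339--354.
\bibitem{PP} W. Parry and M. Pollicott, The Chebotarov theorem for Galois coverings of Axiom A flows, \emph{Ergodic Theory Dynam. Systems} 6 (1986), 133--148.
\bibitem{Ri} J. F. Ritt, Permutable rational functions, \emph{Trans. Amer. Math. Soc.} 25 (1923), 399--448.
\bibitem{Si} J. H. Silverman, \emph{The Arithmetic of Dynamical Systems}, Springer, 2007.
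\bibitem{Su} T. Sunada,Riemannian coverings and isospectral manifolds, \emph{Ann. of Math.} 121 (1985), 169--186.
\bibitem{Zh} G.-R. Zhang, On the multiplier spectrum of polynomials, preprint, 2025.
\end{thebibliography}

\end{document}
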